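# Attainability of the Nagaoka Cramér-Rao Bound via Rectilinear Measurements and Analysis of the Worst-Case Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nagaoka bound is the standard benchmark for estimating two parameters of a quantum state from measurements on single copies. Nagaoka proved that it is tight for qubits and conjectured that it is tight in every finite dimension. In this paper, we determine exactly when the conjecture holds. The bound is tight for all models of dimension $d$ and rank $r$ if and only if $d\le 3$ or $r\le 2$. We then quantify its failure. Writing the complex estimate as a phase times a real amplitude, as is done for strictly non-circular sources in array processing, we construct a measurement whose error is at most $16/\pi^2\approx1.621$ times the bound in any dimension. Explicit models show that this factor cannot be reduced below $25/16=1.5625$. For $n$ parameters, we prove that the Nagaoka-Hayashi extension of the bound can underestimate the attainable error by a factor $n^{1-o(1)}$, and this exponent is optimal.

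## I. Introduction

Estimating several parameters of a quantum state is a basic task in quantum sensing, imaging, and tomography. The best measurements for the individual parameters are usually incompatible, so the Helstrom bound [1] is in general not attainable. The Holevo bound [2] is attainable asymptotically, but this may require joint measurements on many copies. For single-copy measurements and two parameters, Nagaoka [3] derived a stronger bound, proved that it is tight for qubits, and conjectured that it is tight in all finite dimensions. Its extension to $n$ parameters, the Nagaoka-Hayashi (NH) bound, is a semidefinite program [4]. Both serve as single-copy benchmarks in current work, e.g., [5], [6].

Besides qubits, pure states are known to give a tight bound [7]. Hayashi and Ouyang [8] expressed the attainable error as a linear program over a cone of separable matrices and found numerically that it can exceed the NH bound. The mere existence of a gap is therefore not our claim. More recently, deciding the attainability of the NH bound was shown to be NP-hard [9]. To our knowledge, two questions have remained open: for which dimensions and ranks does Nagaoka's conjecture hold, and how large can the gap be? The only general guarantee we know of is a factor $n$, obtained by measuring one randomly chosen parameter per copy.

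Our approach resembles the Cramér-Rao analysis of strictly non-circular (rectilinear) sources by Steinwandt, Roemer, Haardt, and Del Galdo [10]. They write each complex signal as a rotation phase times a real amplitude and eliminate the remaining unknowns by Schur complements. We apply a similar decomposition to the *output of a quantum measurement*. For a fixed phase, only a real amplitude is left, and its best second moment is a Schur complement. This yields a measurement within $16/\pi^2$ of the Nagaoka bound. In the dual problem, removing the phase leaves a real tridiagonal matrix, whose Schur complements give explicit counterexamples. Combined with the partial transposition criterion [11], [12], these determine the exact range of the conjecture.

Our second contribution concerns the worst-case gap. For two parameters, we locate it in $[25/16,\,16/\pi^2]$, an interval of relative width below 4%. For $n$ parameters, we bound it from below in terms of the Lovász number of an arbitrary graph and obtain its growth exponent.

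Section II sets up the model, and Section III presents the rectilinear measurement and the dual certificate. Section IV determines the range of the conjecture, and Section V treats the worst-case gap. Section VI evaluates the formulas, and Section VII concludes.

*Notation:* The superscripts $^{\mathrm T}$, $^\dagger$, and $^+$ denote the transpose, the conjugate transpose, and the pseudo-inverse. We write $A\succeq B$ if $A-B$ is positive semidefinite, and $|A|=(A^\dagger A)^{1/2}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_1$ is the trace norm. The average of $f(\psi)$ over $\psi\in[0,2\pi)$ is $\langle f\rangle$.

## II. Data Model

A local model with $n$ parameters consists of a $d\times d$ density matrix $\rho$ of rank $r$ and its derivatives $D_1,\dots,D_n$. The $D_j$ are Hermitian, traceless, and linearly independent. As for every smooth family of states, their compressions to the kernel of $\rho$ vanish.

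An estimator is a positive operator-valued measure (POVM) $M$ on $\mathbb R^n$ with finite second moments. Its first moments are $X_j=\int x_j\,M(dx)$, and it is locally unbiased if

$$\operatorname{Tr}\rho X_k=0,\qquad \operatorname{Tr}D_jX_k=\delta_{jk}\qquad\forall\, j,k. \tag{1}$$

The attainable single-copy error, also called the most informative bound, is

$$C_{\rm MI}=\inf_M\int\|x\|^2\operatorname{Tr}\{\rho\,M(dx)\}, \tag{2}$$

where $M$ ranges over the locally unbiased estimators. A positive definite weight matrix can be absorbed by a linear change of parameters. Multiplying $\rho$ by a positive constant multiplies (2) and all bounds below by that constant. Hence, we need not normalize $\rho$ when computing ratios.

For $n=2$, we set

$$z=x_1+\mathrm ix_2,\qquad Z=X_1+\mathrm iX_2,\qquad B=\tfrac12(D_1+\mathrm iD_2).$$

Then $x_1D_1+x_2D_2=\bar zB+zB^\dagger$, and (1) is equivalent to

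$$\operatorname{Tr}\rho Z=0,\qquad \operatorname{Tr}B^\dagger Z=1,\qquad \operatorname{Tr}BZ=0. \tag{3}$$

## III. Nagaoka Bound and Rectilinear Measurements

In this section, we recall the existing bounds and then derive an upper and a lower estimate of $C_{\rm MI}$.

### A. Nagaoka and Nagaoka-Hayashi Bounds

The NH bound is [4]

$$C_{\rm NH}=\inf\Big\{\sum_j\operatorname{Tr}\rho L_{jj}\;:\;L_{jk}=L_{kj}=L_{jk}^\dagger,\ \ (L_{jk})_{j,k}\succeq(X_jX_k)_{j,k}\Big\}, \tag{4}$$

where the Hermitian matrices $X_j$ range over the solutions of (1). The choice $L_{jk}=\int x_jx_k\,M(dx)$ shows that $C_{\rm NH}\le C_{\rm MI}$. We call the bound *tight* if equality holds. For $n=2$, the Nagaoka bound is [3]

$$C_{\rm N}=\inf_{X_1,X_2}\Big\{\operatorname{Tr}\rho(X_1^2+X_2^2)+\big\|\sqrt\rho\,[X_1,X_2]\sqrt\rho\big\|_1\Big\}, \tag{5}$$

again subject to (1). The equality of (4) and (5) is known [4]. We also need a third form.

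**Lemma 1.** *For $n=2$,*

$$C_{\rm NH}=C_{\rm N}=\inf\big\{\operatorname{Tr}\rho S\;:\;S\succeq Z^\dagger Z,\ \ S\succeq ZZ^\dagger,\ \ Z\text{ satisfies (3)}\big\}. \tag{6}$$

*Proof:* See Appendix A. ∎

### B. Rectilinear Measurements

We now produce the estimate in the form $z=e^{\mathrm i\psi}a$, with a phase $\psi$ and a real amplitude $a$.

**Lemma 2.** *Let $\Phi(\psi)$, $F(\psi)$, and $\Psi(\psi)$ be continuous Hermitian matrix functions with*

$$\begin{bmatrix}\Phi&F\\F&\Psi\end{bmatrix}\succeq0,\qquad\langle\Phi\rangle=I. \tag{7}$$

*Then there is a POVM on $\mathbb C$ with $\int z\,M(dz)=\langle e^{\mathrm i\psi}F\rangle$ and $\int|z|^2M(dz)\preceq\langle\Psi\rangle$.*

*Proof:* First, measure $\psi$ with the Kraus operators $\Phi(\psi)^{1/2}$ relative to $d\psi/2\pi$. Then measure the observable $R=(\Phi^{1/2})^+F(\Phi^{1/2})^+$, call the outcome $a$, and output $z=e^{\mathrm i\psi}a$.

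By (7), the range of $F$ lies in that of $\Phi$, so $\Phi^{1/2}R\,\Phi^{1/2}=F$. This gives the first moment. The second moment is $\langle\Phi^{1/2}R^2\Phi^{1/2}\rangle=\langle F\Phi^+F\rangle$. Finally, $F\Phi^+F\preceq\Psi$, because the Schur complement in (7) is positive semidefinite. ∎

A suitable choice of $\Phi$ gives a guarantee that does not depend on the dimension.

**Theorem 1.** *If $S\succeq Z^\dagger Z$ and $S\succeq ZZ^\dagger$, there is a POVM on $\mathbb C$ with*

$$\int z\,M(dz)=Z,\qquad\int|z|^2M(dz)\preceq\frac{16}{\pi^2}\,S .$$

*Consequently, every two-parameter model satisfies $C_{\rm MI}\le\frac{16}{\pi^2}\,C_{\rm N}$.*

*Proof:* See Appendix B. ∎

### C. Certificates for the Attainable Error

To bound $C_{\rm MI}$ from below, we use the elementary direction of Hayashi's linear programming duality [13], [8].

**Lemma 3.** *Let $\lambda_1,\dots,\lambda_n>0$, and let $A$ be a Hermitian matrix with $\operatorname{Tr}A>0$ such that*

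$$A-\sum_j\lambda_jx_jD_j+\|x\|^2\rho\succeq0\qquad\forall\,x\in\mathbb R^n. \tag{8}$$

*Then $C_{\rm MI}\ge(\sum_j\lambda_j)^2/(4\operatorname{Tr}A)$.*

*Proof:* For $t>0$, replace $x$ by $x/t$ in (8), multiply by $t^2$, and integrate the trace against $M(dx)$. By (1), the error of $M$ is at least $t\sum_j\lambda_j-t^2\operatorname{Tr}A$. Maximize over $t$. ∎

We call a two-parameter model a *ladder* if $\rho$ is diagonal and $B$ is real and supported on the first superdiagonal. For a ladder and a diagonal $A$, the matrix

$$Q(z)=A-\bar zB-zB^\dagger+|z|^2\rho$$

satisfies $Q(e^{\mathrm i\psi}a)=UQ(a)U^\dagger$ with $U=\operatorname{diag}\{e^{\mathrm ik\psi}\}_k$. The phase thus drops out, and Lemma 3 with $\lambda_1=\lambda_2=1$ gives

$$Q(a)\succeq0\ \ \forall\,a\ge0\quad\Longrightarrow\quad C_{\rm MI}\ge\frac1{\operatorname{Tr}A}. \tag{9}$$

Moreover, if $Z$ is supported on the first superdiagonal, the first and third conditions in (3) hold automatically.

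## IV. Analysis of the Attainability

The following theorem settles Nagaoka's conjecture for every dimension and rank.

**Theorem 2.** *Let $d\ge2$ and $1\le r\le d$. The equality $C_{\rm MI}=C_{\rm N}$ holds for all two-parameter models of dimension $d$ and rank $r$ if and only if $d\le3$ or $r\le2$.*

The proof occupies the next three subsections. The positive cases use the following result [11], [12].

**Fact 1.** *Let $m_1m_2\le6$. If a matrix on $\mathbb C^{m_1}\otimes\mathbb C^{m_2}$ and its partial transpose are both positive semidefinite, then it is a finite sum of terms $vv^\dagger\otimes mm^\dagger$.*

### A. Dimension at Most Three

Let $(Z,S)$ be feasible in (6). The two constraints state precisely that

$$\begin{bmatrix}I&Z^\dagger\\Z&S\end{bmatrix}\succeq0\qquad\text{and}\qquad\begin{bmatrix}I&Z\\Z^\dagger&S\end{bmatrix}\succeq0 .$$

These matrices act on $\mathbb C^2\otimes\mathbb C^d$ and are partial transposes of each other. For $d\le3$, Fact 1 writes the first one as $\sum_lv_lv_l^\dagger\otimes m_lm_l^\dagger$. After rescaling, each $v_l$ is either $(1,z_l)^{\mathrm T}$ or $(0,1)^{\mathrm T}$.

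The terms of the second kind contribute only to $S$. Hence, the terms of the first kind satisfy

$$\sum_lm_lm_l^\dagger=I,\qquad\sum_lz_l\,m_lm_l^\dagger=Z,\qquad\sum_l|z_l|^2m_lm_l^\dagger\preceq S .$$

This is a locally unbiased estimator with error at most $\operatorname{Tr}\rho S$, so $C_{\rm MI}=C_{\rm N}$. The link between such block decompositions and normal completions of $Z$ was studied in [14].

### B. Rank at Most Two

For singular states, the measurement must also reproduce the blocks of $X_j$ that connect the support of $\rho$ to its kernel. Appendix C shows that this is possible whenever the $3\times3$ block matrix of moments, compressed to the support, can be decomposed as in Fact 1. This is always the case for $3r\le6$. Therefore, $C_{\rm MI}=C_{\rm N}$ for $r\le2$ in every dimension.

### C. Counterexamples in All Remaining Cases

For $p,s,b>0$ and $c=b^2/s$, consider the ladder

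$$\rho=\operatorname{diag}\{p,1,0,s\},\qquad B=\begin{bmatrix}0&1&0&0\\0&0&1&0\\0&0&0&b\\0&0&0&0\end{bmatrix}. \tag{10}$$

Let $Z$ have the superdiagonal $(w,w,v)$ with $2w+bv=1$, and let $S=\operatorname{diag}\{w^2,w^2,\max(w^2,v^2),v^2\}$. This pair is feasible in (6), and $\operatorname{Tr}\rho S=(1+p)w^2+sv^2$. Minimizing over $w$ and $v$ yields

$$C_{\rm N}\le\Big(\frac4{1+p}+c\Big)^{-1}. \tag{11}$$

Next, choose $A=\operatorname{diag}\{1+1/c,\ 0,\ 1+c,\ s/(pc)\}$, so that $Q(0)\succeq0$. For $a>0$, the second and fourth diagonal entries of $Q(a)$ are positive, and these two coordinates are not coupled. Eliminating them leaves the Schur complement

$$\begin{bmatrix}\frac1c+pa^2&-1\\-1&c-\dfrac{b^2a^2}{s/(pc)+sa^2}\end{bmatrix}=\begin{bmatrix}\frac1c+pa^2&-1\\-1&\big(\frac1c+pa^2\big)^{-1}\end{bmatrix}\succeq0 .$$

From (9) and (11), we obtain

$$\frac{C_{\rm MI}}{C_{\rm N}}\ge\frac{4/(1+p)+c}{2+c+(1+s/p)/c}. \tag{12}$$

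For $p=s=1/3$ and $b=1$, the right-hand side is $18/17$. After normalization, this is the model $\rho=\operatorname{diag}\{1,3,0,1\}/5$, for which

$$C_{\rm N}\le\frac1{10}<\frac9{85}\le C_{\rm MI}.$$

For any $d\ge4$ and $3\le r\le d$, pad $\rho$, $B$, $A$, $Z$, and $S$ with zeros. Then replace $r-3$ of the zero diagonal entries of $\rho$ by a small $\delta>0$. The certificate remains valid because $\rho$ has increased, while $\operatorname{Tr}\rho S$ changes by $O(\delta)$. The gap persists, which completes the proof of Theorem 2. ∎

*Remark 1:* With $p=\varepsilon$, $s=\varepsilon^2$, and $c=2$, the right-hand side of (12) tends to $4/3$ as $\varepsilon\to0$. Thus, the gap is already substantial in dimension four.

*Remark 2:* The choice of ladders was guided by the classical fact that a hyponormal weighted shift need not be subnormal [15].

## V. Worst-Case Gap

Define $\kappa_n=\sup C_{\rm MI}/C_{\rm NH}$, where the supremum is taken over all $n$-parameter models of all finite dimensions. Nagaoka's conjecture is the statement $\kappa_2=1$.

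### A. Two Parameters

**Theorem 3.** *For every integer $N\ge1$ and every $\varepsilon\in(0,1)$, there is a full-rank ladder of dimension $2N+1$ with*

$$\frac{C_{\rm MI}}{C_{\rm N}}\ge\frac{25}{16}\cdot\frac{N^2}{\big(N+\varepsilon(N+1)\big)\big((N+1)(1+2\varepsilon)+N\varepsilon\big)}. \tag{13}$$

*Together with Theorem 1, this gives*

$$\frac{25}{16}\le\kappa_2\le\frac{16}{\pi^2}. \tag{14}$$

*Proof:* See Appendix D. ∎

*Remark 3:* The ladder uses the weights $1/2$ and $3/4$. These are the first two Taylor coefficients of $(1+2\zeta)/(2+\zeta)$, which attains Landau's bound $|a_0+a_1|\le5/4$ for analytic functions bounded by one on the unit disk [16].

### B. Many Parameters

For a graph $G$, let $\alpha(G)$ be its independence number and $\vartheta(G)$ its Lovász number [17].

**Theorem 4.** *For every graph $G$ on $n$ vertices,*

$$\frac{\vartheta(G)}{4\,\alpha(G)}\le\kappa_n\le n. \tag{15}$$

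*The lower bound is approached by models in which $\rho$ is maximally mixed.*

*Proof:* See Appendix E. ∎

Feige [18] proved that, for some constant $c_0>0$, there is an infinite family of graphs with $\vartheta(G)>\alpha(G)\,n\,2^{-c_0\sqrt{\log n}}$. This implies the following.

**Corollary 1.** *For infinitely many $n$, we have $\frac14\,n\,2^{-c_0\sqrt{\log n}}\le\kappa_n\le n$. In particular,*

$$\limsup_{n\to\infty}\frac{\log\kappa_n}{\log n}=1 .$$

*Remark 4:* The proof of $\kappa_n\le n$ also shows that $C_{\rm MI}$ is at most $n$ times the Helstrom bound. In the worst case, the NH bound therefore improves on this elementary guarantee by only a factor $n^{o(1)}$.

## VI. Numerical Results

Table I evaluates (12) and (13), rounded down. The entries are proven lower bounds and involve no simulation. By Theorem 1, no two-parameter model exceeds $1.622$.

**Table I. Guaranteed values of $C_{\rm MI}/C_{\rm N}$**

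| Model | Dimension | Lower bound |
|---|---|---|
| (10) with $p=s=1/3$, $c=3$ | 4 | 1.058 |
| (10) with $p=0.1$, $s=0.01$, $c=2$ | 4 | 1.238 |
| Remark 1, $\varepsilon\to0$ | 4 | 1.333 |
| Theorem 3, $N=9$, $\varepsilon\to0$ | 19 | 1.406 |
| Theorem 3, $N=24$, $\varepsilon\to0$ | 49 | 1.500 |
| Theorem 3, $N\to\infty$, $\varepsilon\to0$ | unbounded | 1.562 |

The largest of these ratios arise from states whose eigenvalues span many orders of magnitude.

## VII. Conclusion

We have shown that Nagaoka's conjecture holds exactly for dimension at most three or rank at most two. In all other cases, it fails for an explicit ladder. A measurement that first selects a phase and then measures a real amplitude always comes within $16/\pi^2$ of the Nagaoka bound, and no method can guarantee a factor below $25/16$. With $n$ parameters, the gap can be as large as $n^{1-o(1)}$. We have not determined the exact value of $\kappa_2$, or the dimensions and ranks for which the NH bound is always tight when $n\ge3$.

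## Appendix A: Proof of Lemma 1

Fix $X_1,X_2$, and let $H=X_1^2+X_2^2$ and $K=\mathrm i[X_1,X_2]$. Then $Z^\dagger Z=H+K$ and $ZZ^\dagger=H-K$, so the constraints on $S$ read $S-H\succeq\pm K$. Conjugating them by $\sqrt\rho$ gives

$$\operatorname{Tr}\rho S\ge\operatorname{Tr}\rho H+\|\sqrt\rho K\sqrt\rho\|_1 .$$

For $\rho\succ0$, equality holds at $S=H+\rho^{-1/2}\,|\sqrt\rho K\sqrt\rho|\,\rho^{-1/2}$. For singular $\rho$, use this choice for $\rho+\delta I$ and let $\delta\to0$. Hence, (5) equals the infimum in (6).

If $L$ is feasible in (4), testing its constraint with the block vectors $(I,\pm\mathrm iI)^{\mathrm T}$ shows that $S=L_{11}+L_{22}$ is feasible in (6). Conversely, given a feasible $S$, set

$$L=(X_jX_k)_{j,k}+\frac14\begin{bmatrix}1&-\mathrm i\\\mathrm i&1\end{bmatrix}\otimes(S-Z^\dagger Z)+\frac14\begin{bmatrix}1&\mathrm i\\-\mathrm i&1\end{bmatrix}\otimes(S-ZZ^\dagger).$$

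Both added terms are positive semidefinite. Moreover, $L_{12}=L_{21}=\frac12(X_1X_2+X_2X_1)$ and $L_{11}+L_{22}=S$. Thus, (4) also equals the infimum in (6). ∎

## Appendix B: Proof of Theorem 1

The constraints on $S$ imply that $V_0=Z(S^{1/2})^+$ and $V_1=Z^\dagger(S^{1/2})^+$ are contractions with

$$Z=V_0S^{1/2},\qquad Z^\dagger=V_1S^{1/2}.$$

Every square contraction is the average of two unitaries. Indeed, if $V=U|V|$ with $U$ unitary, take $U\big(|V|\pm\mathrm i(I-|V|^2)^{1/2}\big)$. Write $V_\nu=\frac12(U_{\nu,1}+U_{\nu,2})$ accordingly, and define

$$G_l(\psi)=e^{-\mathrm i\psi}U_{0,l}+e^{\mathrm i\psi}U_{1,l},\qquad l=1,2 .$$

Then $|G_l|=|I+e^{2\mathrm i\psi}U_{0,l}^\dagger U_{1,l}|$. We diagonalize the unitary $U_{0,l}^\dagger U_{1,l}$ and use $\langle|1+e^{\mathrm i(2\psi+\gamma)}|\rangle=4/\pi$ for every real $\gamma$. The same argument applies to $G_l^\dagger$, so

$$\langle|G_l|\rangle=\langle|G_l^\dagger|\rangle=\frac4\pi I. \tag{16}$$

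The singular value decomposition shows that

$$\begin{bmatrix}|G_l^\dagger|&G_l\\G_l^\dagger&|G_l|\end{bmatrix}\succeq0 .$$

Average over $l$ and apply the congruence with $\operatorname{diag}\{\sqrt{\pi/4}\,I,\ \sqrt{4/\pi}\,S^{1/2}\}$. The result is a positive semidefinite block matrix as in (7), with

$$\Phi=\frac\pi8\sum_l|G_l^\dagger|,\qquad F=e^{-\mathrm i\psi}Z+e^{\mathrm i\psi}Z^\dagger,\qquad\Psi=\frac2\pi\sum_lS^{1/2}|G_l|S^{1/2}.$$

The matrix $F$ is Hermitian and $\langle e^{\mathrm i\psi}F\rangle=Z$. By (16), $\langle\Phi\rangle=I$ and $\langle\Psi\rangle=(16/\pi^2)S$. Lemma 2 provides the POVM, and Lemma 1 gives the bound on $C_{\rm MI}$. ∎

## Appendix C: Tightness for Rank at Most Two

Let $(X_1,X_2,L)$ be feasible in (4), and let $\delta>0$. Let $E$ be a $d\times r$ isometry onto the support of $\rho$. Set $X_0=L_{00}=I$ and $L_{0j}=L_{j0}=X_j$. For $j,k\in\{0,1,2\}$, define $\Lambda_{jk}=E^\dagger L_{jk}E$, and add $\delta I_r$ to $\Lambda_{11}$ and $\Lambda_{22}$. For all $\xi=(\xi_0,\xi_1,\xi_2)$ with $\xi_j\in\mathbb C^r$, we have

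$$\xi^\dagger\Lambda\xi\ge\Big\|\sum_{j=0}^2X_jE\xi_j\Big\|^2+\delta\big(\|\xi_1\|^2+\|\xi_2\|^2\big). \tag{17}$$

In particular, $\Lambda\succ0$.

*Step 1: Decomposition.* Consider the real vector space of $3\times3$ block matrices with Hermitian $r\times r$ blocks that are symmetric in the block indices. Let $\mathcal K$ be its positive semidefinite cone. Each element of $\mathcal K$ equals its own partial transpose, so for $r\le2$ it is a sum of terms $vv^\dagger\otimes mm^\dagger$ by Fact 1.

Averaging this sum with its partial transpose replaces $vv^\dagger$ by its real part, which is a sum of two real matrices of rank at most one. Hence, $\mathcal K$ is generated by the terms with real $v$.

The terms with $v_0\ne0$ generate a convex cone that is dense in $\mathcal K$. This cone therefore contains the interior of $\mathcal K$, and thus $\Lambda$. We obtain

$$\Lambda=\sum_l\begin{bmatrix}1\\x_l\end{bmatrix}\begin{bmatrix}1\\x_l\end{bmatrix}^{\mathrm T}\otimes m_lm_l^\dagger,\qquad x_l\in\mathbb R^2 .$$

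Let $Y$ have the rows $m_l^\dagger$, and set $\Delta_0=I$ and $\Delta_j=\operatorname{diag}\{x_{l,j}\}_l$. Then $\Lambda_{jk}=Y^\dagger\Delta_j\Delta_kY$.

*Step 2: Extension to $\mathbb C^d$.* By (17), the map $\sum_j\Delta_jY\xi_j\mapsto\sum_jX_jE\xi_j$ is well defined and contractive. Extend it by zero to a contraction $\Gamma$, so that $\Gamma\Delta_jY=X_jE$ for $j=0,1,2$. Since $\Gamma Y=E$ and $Y^\dagger Y=I_r$, every $\eta\in\mathbb C^r$ satisfies

$$\|\Gamma^\dagger E\eta-Y\eta\|^2\le2\|\eta\|^2-2\operatorname{Re}\,(E\eta)^\dagger\Gamma Y\eta=0 .$$

Thus, $\Gamma^\dagger E=Y$.

Let $\gamma_l$ be the columns of $\Gamma$. Define a POVM with the element $\gamma_l\gamma_l^\dagger$ at the outcome $x_l$ and the element $I-\Gamma\Gamma^\dagger$ at the outcome $0$. Its first moments $X_j'=\Gamma\Delta_j\Gamma^\dagger$ satisfy $X_j'E=X_jE$. So $X_j'-X_j$ is supported on the kernel of $\rho$, and (1) is preserved. Its error is

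$$\sum_{j=1}^2\operatorname{Tr}\{E^\dagger\rho E\;Y^\dagger\Delta_j^2Y\}=\sum_{j=1}^2\operatorname{Tr}\rho L_{jj}+2\delta\operatorname{Tr}\rho .$$

Letting $\delta\to0$ and applying Lemma 1 gives $C_{\rm MI}=C_{\rm N}$. ∎

## Appendix D: Proof of Theorem 3

Order an orthonormal basis as $f_1,g_1,f_2,g_2,\dots,f_N,g_N,f_{N+1}$, and set $q=\varepsilon^{-2}$. Define the ladder

$$\rho=\varepsilon\sum_{k=1}^{N+1}q^{-2k}f_kf_k^\dagger+\sum_{k=1}^Nq^{-2k}g_kg_k^\dagger,\qquad B=\sum_{k=1}^Nq^{-k}\Big(\tfrac34f_kg_k^\dagger+\tfrac12g_kf_{k+1}^\dagger\Big).$$

*Upper bound on $C_{\rm N}$.* With $\omega=4/(5N)$, let

$$Z=\omega\sum_{k=1}^Nq^k\big(f_kg_k^\dagger+g_kf_{k+1}^\dagger\big).$$

Let $S$ be diagonal, with the entry $\omega^2q^{2k}$ at both $f_k$ and $g_k$. Then $\operatorname{Tr}B^\dagger Z=1$, and $S$ dominates the diagonal matrices $Z^\dagger Z$ and $ZZ^\dagger$. By (6),

$$C_{\rm N}\le\frac{16}{25}\cdot\frac{N+\varepsilon(N+1)}{N^2}. \tag{18}$$

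*Lower bound on $C_{\rm MI}$.* Let $A$ be diagonal, with the entry $1+2\varepsilon$ at each $f_k$ and $\varepsilon$ at each $g_k$. Clearly, $Q(0)\succeq0$. Fix $a>0$, and for all $k\in\mathbb Z$ set

$$t_k=a^2q^{-2k},\qquad\theta_k=\frac{t_k}{\varepsilon+t_k}\le1 .$$

Eliminate the coordinates $g_k$ from the real symmetric matrix $Q(a)$ by a Schur complement. It then suffices to prove

$$\sum_k\theta_kR_k\le\sum_k(1+2\varepsilon+\varepsilon t_k)\,y_k^2,\qquad R_k=\big(\tfrac34y_k+\tfrac12y_{k+1}\big)^2, \tag{19}$$

for every finitely supported real sequence $(y_k)_{k\in\mathbb Z}$. Extending the sums to $\mathbb Z$ only adds nonnegative terms on the left.

Since $t_{k+1}=\varepsilon^4t_k$, there is an integer $m$ with $\varepsilon^2\le t_m<\varepsilon^{-2}$. Then $\theta_k\le\varepsilon$ for $k>m$, and $\varepsilon t_k\ge1/\varepsilon$ for $k<m$. The Cauchy-Schwarz inequality gives

$$
\begin{aligned}
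R_m&\le\tfrac34y_m^2+y_{m+1}^2,\\
R_{m-1}&\le\tfrac9{16}\big(1+\tfrac1{4\varepsilon}\big)y_{m-1}^2+\big(\tfrac14+\varepsilon\big)y_m^2,\\
R_k&\le y_k^2+y_{k+1}^2\qquad\text{for all }k .
\end{aligned}
$$

We use the last inequality for $k\notin\{m-1,m\}$. The resulting coefficient of $y_k^2$ on the left of (19) is at most:

- $2\varepsilon$ for $k\ge m+2$;
- $1+\varepsilon$ for $k\in\{m,m+1\}$;
- $1+\frac9{16}\big(1+\frac1{4\varepsilon}\big)\le1+\frac1\varepsilon$ for $k=m-1$;
- $2\le1+\frac1\varepsilon$ for $k\le m-2$.

This proves (19). By (9),

$$C_{\rm MI}\ge\big((N+1)(1+2\varepsilon)+N\varepsilon\big)^{-1}.$$

Dividing by (18) gives (13). Letting $\varepsilon\to0$ and then $N\to\infty$ gives the lower bound in (14). ∎

## Appendix E: Proof of Theorem 4

*Upper bound.* Let $(X_j,L)$ be feasible in (4). Choose $j$ uniformly at random, measure $X_j$, and output $n$ times the result in coordinate $j$ and zero elsewhere. This estimator has the first moments $X_j$. Its error is $n\sum_j\operatorname{Tr}\rho X_j^2\le n\sum_j\operatorname{Tr}\rho L_{jj}$.

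For the lower bound, we construct observables that commute on the non-edges of $G$ and are otherwise nearly free. The Lovász number has been used for Pauli observables in [19]. Write $\alpha=\alpha(G)$ and fix $\delta>0$.

*Step 1: A norm estimate.* This step is a Haagerup-type argument, and estimates of this kind appear in [20]. Let $\mathcal G$ be the right-angled Artin group with generators $g_1,\dots,g_n$, in which $g_j$ and $g_k$ commute whenever $jk$ is not an edge of $G$. Let $\lambda$ be its left regular representation and $\ell$ its word length.

For a letter $u\in\{g_j^{\pm1}\}$, let $P_u$ project onto the span of those $h\in\mathcal G$ with $\ell(u^{-1}h)=\ell(h)-1$. Any two shortest words for $h$ differ by swaps of adjacent commuting letters [21]. The possible first letters of $h$ therefore belong to distinct, pairwise commuting generators, and so $\sum_uP_u\preceq\alpha I$.

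Since $\ell(uh)=\ell(h)\pm1$, we have $\lambda(u)=P_u\lambda(u)+\lambda(u)P_{u^{-1}}$. Applying the operator Cauchy-Schwarz inequality to the two terms gives

$$\Big\|\sum_uc_u\lambda(u)\Big\|\le2\sqrt\alpha\,\Big(\sum_u|c_u|^2\Big)^{1/2}. \tag{20}$$

*Step 2: Finite dimensions.* Magee and Thomas [22] proved that every finitely generated right-angled Artin group has finite-dimensional unitary representations $\pi_i$ with $\limsup_i\|\pi_i(f)\|\le\|\lambda(f)\|$ for every $f$ in the group algebra.

On the span of the $2n$ letters, the seminorms $f\mapsto\|\pi_i(f)\|$ are uniformly Lipschitz. By compactness of the unit sphere, a single representation $\pi=\pi_i$ satisfies (20) with $2+\delta$ in place of $2$.

Let $U_j=\pi(g_j)$, and let $\sigma_j$ be the Pauli matrix $\operatorname{diag}\{1,-1\}$ acting on the $j$-th factor of $(\mathbb C^2)^{\otimes n}$. Define

$$O_j=\frac1{\sqrt2}\Big[(U_j+U_j^\dagger)\oplus\mathrm i(U_j^\dagger-U_j)\Big]\otimes\sigma_j .$$

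These matrices are Hermitian and traceless, and $O_j$ commutes with $O_k$ when $jk$ is not an edge. Denoting their size by $d$, we have

$$\frac1d\operatorname{Tr}O_jO_k=\delta_{jk},\qquad\Big\|\sum_jx_jO_j\Big\|^2\le\beta\|x\|^2\quad\forall\,x\in\mathbb R^n,\qquad\beta=(2+\delta)^2\alpha. \tag{21}$$

The norm bound follows by diagonalizing the $\sigma_j$ and applying the finite-dimensional version of (20) to each direct summand.

*Step 3: The model.* By [17, Theorem 5], $\vartheta(G)$ is the maximum of $\sum_j(e^{\mathrm T}v_j)^2$ over real unit vectors $e,v_1,\dots,v_n$ with $v_j\perp v_k$ on the edges of $G$. After perturbing $e$ and changing signs of the $v_j$, we may assume that

$$e^{\mathrm T}v_j=\sqrt{w_j}>0,\qquad W=\sum_jw_j\ge\vartheta(G)-\delta .$$

Take $\rho=I/d$ and $D_j=O_j/(d\,w_j)$.

The matrices $X_j=w_jO_j$ satisfy (1). Set

$$L_{jk}=\sqrt{w_jw_k}\,(v_j^{\mathrm T}v_k)\,O_jO_k .$$

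This block vanishes on the edges, and $O_j$ and $O_k$ commute for all other pairs. Hence, $L_{jk}=L_{kj}=L_{jk}^\dagger$. Furthermore, $(L_{jk}-X_jX_k)_{j,k}$ is the block Gram matrix of the operators $\sqrt{w_j}\,(I-ee^{\mathrm T})v_j\otimes O_j$, so it is positive semidefinite. Therefore,

$$C_{\rm NH}\le\sum_j\operatorname{Tr}\rho L_{jj}=W .$$

Finally, apply Lemma 3 with $\lambda_j=w_j$ and $A=\beta I/(4d)$. By (21), the left side of (8) dominates $d^{-1}\big(\sqrt\beta/2-\|x\|\big)^2I\succeq0$. Thus, $C_{\rm MI}\ge W^2/\beta$, and

$$\frac{C_{\rm MI}}{C_{\rm NH}}\ge\frac W\beta\ge\frac{\vartheta(G)-\delta}{(2+\delta)^2\,\alpha(G)} .$$

Letting $\delta\to0$ proves (15). ∎

## References

[1] C. W. Helstrom, *Quantum Detection and Estimation Theory*. Academic Press, 1976.

[2] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory*. North-Holland, 1982.

[3] H. Nagaoka, "A new approach to Cramér-Rao bounds for quantum state estimation" (1989) and "A generalization of the simultaneous diagonalization of Hermitian matrices and its relation to quantum estimation theory" (1991), reprinted in *Asymptotic Theory of Quantum Statistical Inference*, M. Hayashi, Ed. World Scientific, 2005.

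[4] L. O. Conlon, J. Suzuki, P. K. Lam, and S. M. Assad, "Efficient computation of the Nagaoka-Hayashi bound for multiparameter estimation with separable measurements," *npj Quantum Inf.*, vol. 7, 110, 2021.

[5] A. Das *et al.*, "Holevo Cramér-Rao bound: How close can we get without entangling measurements?" *Quantum*, vol. 9, 1867, 2025.

[6] S. S. Panda *et al.*, "Ultimate sensitivity of multiparameter estimation in quantum sensing with undetected photons," arXiv:2604.19120, 2026.

[7] K. Matsumoto, "A new approach to the Cramér-Rao-type bound of the pure-state model," *J. Phys. A*, vol. 35, 2002.

[8] M. Hayashi and Y. Ouyang, "Tight Cramér-Rao type bounds for multiparameter quantum metrology through conic programming," *Quantum*, vol. 7, 1094, 2023.

[9] L. O. Conlon *et al.*, "Deciding the attainability of the multiparameter quantum Fisher information is NP-hard," arXiv:2609.35975, 2026.

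[10] J. Steinwandt, F. Roemer, M. Haardt, and G. Del Galdo, "Deterministic Cramér-Rao bound for strictly non-circular sources and analytical analysis of the achievable gains," *IEEE Trans. Signal Process.*, vol. 64, 2016.

[11] S. L. Woronowicz, "Positive maps of low dimensional matrix algebras," *Rep. Math. Phys.*, vol. 10, 1976.

[12] M. Horodecki, P. Horodecki, and R. Horodecki, "Separability of mixed states: Necessary and sufficient conditions," *Phys. Lett. A*, vol. 223, 1996.

[13] M. Hayashi, "A linear programming approach to attainable Cramér-Rao type bounds," in *Quantum Communication, Computing, and Measurement*. Plenum, 1997.

[14] H. J. Woerdeman, "The separability problem and normal completions," *Linear Algebra Appl.*, vol. 376, 2004.

[15] J. G. Stampfli, "Which weighted shifts are subnormal?" *Pacific J. Math.*, vol. 17, 1966.

[16] E. Landau, "Abschätzung der Koeffizientensumme einer Potenzreihe," *Arch. Math. Phys.*, vol. 21, 1913.

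[17] L. Lovász, "On the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[18] U. Feige, "Randomized graph products, chromatic numbers, and the Lovász ϑ-function," *Combinatorica*, vol. 17, 1997.

[19] M. B. Hastings and R. O'Donnell, "Optimizing strongly interacting fermionic Hamiltonians," in *Proc. STOC*, 2022.

[20] P. Oliveira Santos, R. Tripathi, and P. Youssef, "Khintchine inequalities, trace monoids and Turán-type problems," preprint, 2025.

[21] H. Servatius, "Automorphisms of graph groups," *J. Algebra*, vol. 126, 1989.

[22] M. Magee and J. Thomas, "Strongly convergent unitary representations of right-angled Artin groups," arXiv:2308.00863, 2023.
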